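\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\UIPT}{\mathbf T_\infty}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{\bf Hull volumes in the Uniform Infinite Planar Triangulation:\\
from one peeling step to the exact law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\'enard's formula for the generating function of the
number of vertices in the hulls of the Uniform Infinite Planar Triangulation
(UIPT). The only decomposition of maps that we use is the deletion of the root
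edge. It gives a linear equation, which one application of the kernel method
solves. The proof needs neither the skeleton decomposition, nor a branching
process, nor the closed form of the generating series of triangulations with a
boundary.
\end{abstract}

\section{Introduction and main results}

Two tools have been especially useful for understanding the growth of balls in
random triangulations. The \emph{peeling process} of Watabiki \cite{W} and Angel
\cite{A} uncovers the map one triangle at a time, and Curien and Le Gall
\cite{CLG} used it to find the scaling limit of perimeters and volumes. The
\emph{skeleton decomposition} of Krikun \cite{Kr} encodes the map by a forest
decorated with smaller triangulations. It led M\'enard \cite{M} to an exact
formula for the volume at every finite radius. The purpose of this note is to
show that this formula already follows from a single step of peeling.

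\bigskip

All maps are planar and rooted, and may have loops and multiple edges. The UIPT
$\UIPT$ is the local limit of large uniform triangulations of the sphere
\cite{AS,St}. For $r\geq 1$, the faces with a vertex at distance less than $r$
from the root vertex form the ball of radius $r$. Adding the finite components
of its complement gives the hull $B_r^\bullet(\UIPT)$. We write
$|B_r^\bullet(\UIPT)|$ for its number of vertices and
$|\partial B_r^\bullet(\UIPT)|$ for its perimeter. As in \cite{M}, both are
equal to $1$ when $r=0$. Set
\[
f(w)=\frac{3^{3/2}\cosh w}{(\cosh^2 w+2)^{3/2}},\qquad f(\infty)=0.
\]

\begin{theorem}[{M\'enard \cite[Theorem 1]{M}}]
\label{th:main}
Let $s\in[0,1]$, let $t\in[0,1]$ be determined by $s^2=t^2(3-2t)$, and put
\begin{equation}
\label{eq:beta}
\beta=\cosh^{-1}\sqrt{\frac{3-2t}{t}}=\sinh^{-1}\sqrt{\frac{3(1-t)}{t}}
\in[0,\infty].
\end{equation}
Then, for every integer $r\geq 0$,
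\[
\E\left[s^{|B_r^\bullet(\UIPT)|}\right]=f\big((r+1)\beta\big).
\]
\end{theorem}

In \cite{M} the argument of $f$ appears as the last expression in
\eqref{eq:beta} plus $r$ times the middle one, so the two statements are the
same. Changing only the initial condition in our proof gives the joint law with
the perimeter, which is equivalent to the conditional formula for hulls in
\cite{M}.

\begin{corollary}
\label{cor:joint}
For $s\in(0,1)$, $u\in[0,1]$ and $r\geq0$, with $w=(r+1)\beta$,
\[
\E\left[s^{|B_r^\bullet(\UIPT)|}\,u^{|\partial B_r^\bullet(\UIPT)|}\right]
=3^{3/2}\,u\cosh w\,\Big(3u+\frac{1-ut}{1-t}\sinh^2 w\Big)^{-3/2}.
\]
\end{corollary}

The original proof of Theorem \ref{th:main} starts from the bijection between
triangulations of the cylinder and decorated forests, and from the law of the
skeleton of the UIPT \cite{Kr,CLGfpp}. It then uses the explicit solution of
Tutte's equation to turn the weighted forests into a Galton--Watson process, and
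iterates the offspring generating function $\varphi_t$. The later computations
of this kind that we know of \cite{Bu,CM,Le} also go through the skeleton, and
Guitter's approach \cite{G} goes through a related decomposition of geodesic
slices.

Here we allow the boundary of a triangulation to consist of two arcs, at heights
$0$ and $1$. This family is stable under deletion of the root edge, so the
generating function of the hull volume satisfies a linear equation. The root of
its kernel can be read off Tutte's equation, which we never solve. We take from
the literature only the two standard facts that define the UIPT and its law,
stated as (A) and (B) below.

Several ideas are borrowed. Peeling at the junction of the two arcs is the
peeling by layers of \cite{A,CLG}. Tutte equations for boundaries with two arcs
are familiar from the Ising model \cite{AMS,CT}, and \cite{AMS} treats them by
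the kernel method. The root $U$ of our kernel is a rescaling of $\varphi_t$, and
the hyperbolic change of variable in Lemma \ref{lem:shift} is the one used in
\cite{M}, where it is credited to J.~Bureaux. What we believe to be new is the
route from one peeling step to the exact law. The results of \cite{M} on
geodesic slices and on convergence of processes are not considered here.

\bigskip

Section \ref{sec:prel} recalls the deletion of the root edge, for finite and for
infinite triangulations. Section \ref{sec:hull} derives the linear equation,
solves it, and proves Theorem \ref{th:main} and Corollary \ref{cor:joint}.

\section{Preliminaries}
\label{sec:prel}

Theorem \ref{th:main} reads $0=0$ for $s=0$ and $1=1$ for $s=1$. From now on we
fix $s\in(0,1)$ and set
\[
\rho=\frac{1}{12\sqrt3},\qquad x=\rho s .
\]

\subsection{Generating series}

In a \emph{triangulation of the $p$-gon}, the face to the right of the root edge
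is bounded by a simple cycle of length $p$, and the other faces, called inner
faces, are triangles. A single edge counts as a triangulation of the $2$-gon.
Let $\mathcal T_{n,p}$ be the set of those with $n$ inner vertices.

List the boundary vertices as $v_1,\dots,v_p$, with the root edge going from
$v_p$ to $v_1$, and let $\Delta$ be the inner face along the root edge. Delete
this edge. If the third corner of $\Delta$ is at an inner vertex $v$, we are
left with a triangulation of the polygon $v_1\cdots v_pv$. If it is at $v_j$, we
are left with two triangulations, of the polygons $v_1\cdots v_j$ and
$v_j\cdots v_p$. We root each piece at the side of $\Delta$ going from its last
vertex to its first. The operation is reversible, so the numbers
$T_p=\sum_n|\mathcal T_{n,p}|\,x^n$ satisfy Tutte's equation
$T_p=\mathbf 1_{\{p=2\}}+xT_{p+1}+\sum_{j=1}^pT_jT_{p+1-j}$. In terms of
\[
T(y)=\sum_{k\geq0}T_{k+1}y^k,\qquad U(y)=x\sum_{k\geq0}T_{k+2}y^k,
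\]
the definition of $U$ and Tutte's equation become
\begin{equation}
\label{eq:tutte}
xT(y)=xT_1+yU(y),\qquad T(y)-T(y)^2=y+U(y).
\end{equation}

\subsection{The UIPT and its peeling}

We use the following facts. See \cite{Kr2} and \cite[Section 2.1]{CLGfpp} for
the first, and \cite{AS,St} and \cite[Section 2]{CLGfpp} for the second.
\begin{itemize}
\item[(A)] For each $p\geq1$, $|\mathcal T_{n,p}|\sim C(p)\rho^{-n}n^{-5/2}$ as
$n\to\infty$, where $C(p)$ is a constant multiple of $3^p\,p\binom{2p}{p}$. In
particular $C(p+1)/C(p)\to12$ and
\begin{equation}
\label{eq:C}
\sum_{p\geq1}C(p)y^{p-1}=C(1)(1-12y)^{-3/2}.
\end{equation}
\item[(B)] A uniform element of $\mathcal T_{n,p}$ converges locally in
distribution, as $n\to\infty$, to a one-ended infinite triangulation
$\UIPT^{(p)}$ of the $p$-gon.
\end{itemize}
As in \cite{CLGfpp,M}, we identify $\UIPT$ with $\UIPT^{(1)}$ by opening the
root edge into a digon and inserting a loop at the root vertex. This does not
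change the volume or the perimeter of the hulls of radius $r\geq1$.

Deleting the root edge of $\UIPT^{(p)}$ leaves exactly one infinite piece. The
possible outcomes are as follows, where $0\leq k\leq p-1$, $m\geq 0$ and
$M\in\mathcal T_{m,k+1}$.
\begin{center}
\begin{tabular}{ccc}
infinite piece & finite piece & probability\\ \hline
$v_1\cdots v_pv$ & none & $\rho\,C(p+1)/C(p)$\\
$v_1\cdots v_{p-k}$ & $M$ & $\rho^m\,C(p-k)/C(p)$\\
$v_{k+1}\cdots v_p$ & $M$ & $\rho^m\,C(p-k)/C(p)$
\end{tabular}
\end{center}
Given the outcome, the infinite piece is distributed as $\UIPT^{(p+1)}$ or
$\UIPT^{(p-k)}$. Indeed, in a uniform element of $\mathcal T_{n,p}$ these local
events have probability $|\mathcal T_{n-1,p+1}|/|\mathcal T_{n,p}|$ or
$|\mathcal T_{n-m,p-k}|/|\mathcal T_{n,p}|$, and they leave the remaining piece
uniform. Now let $n\to\infty$.

The probabilities in the table add up to $1$. Letting $p\to\infty$, Fatou's
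lemma gives $12\rho+2\sum_{k,m}|\mathcal T_{m,k+1}|\rho^m12^{-k}\leq1$. Since
$x<\rho$, we get $T(1/12)<(1-12\rho)/2$, and then \eqref{eq:tutte} gives
\[
U(1/12)<\frac{1-144\rho^2}{4}-\frac1{12}=\frac1{12}.
\]
Thus $T$ and $U$ converge on $[0,1/12]$, and the strictly increasing function
$U$ maps this interval into $(0,1/12)$.

\section{Hull volume}
\label{sec:hull}

\subsection{A linear equation}

Let $\tau$ be a one-ended infinite triangulation of the $p$-gon, and let
$\omega=\omega_1\cdots\omega_p$ be a word of the form $0^a1^b$, with $a,b\geq0$.
Give $v_i$ the label $\omega_i$, and define the height of a vertex $v$ by
\[
\hgt(v)=\min_{1\leq i\leq p}\big(\omega_i+d(v,v_i)\big),
\]
where $d$ is the graph distance. Fix $r\geq0$. Call an inner face
\emph{exterior} if it starts an infinite path of distinct inner faces,
consecutive ones sharing an edge, all of whose vertices have height at least
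$r$. Let $N_r(\tau,\omega)$ count the inner vertices incident to at least one
face that is not exterior, and set
\[
W_r(\omega)=C(p)\,\E\left[s^{N_r(\UIPT^{(p)},\,\omega)}\right]\leq C(p),
\qquad
A_r(y)=\sum_{p\geq1}W_r(0^p)\,y^{p-1}.
\]
When $p=1$ and $\omega=0$, the exterior faces are those outside the hull, which
therefore has $1+N_r$ vertices. When $r=0$, all inner faces are exterior and
$N_0=0$. Hence, by \eqref{eq:C},
\begin{equation}
\label{eq:ends}
\E\left[s^{|B_r^\bullet(\UIPT)|}\right]=s\,\frac{A_r(0)}{C(1)},
\qquad A_0(y)=C(1)(1-12y)^{-3/2}.
\end{equation}
Raising all labels by $1$ raises all heights by $1$, so
$W_r(1^p)=W_{r-1}(0^p)$ for $r\geq1$.

\begin{lemma}
\label{lem:peel}
If $r\geq1$ and $\omega=0^a1^b$ has length $p$, with $a\geq1$, then
\begin{equation}
\label{eq:peel}
W_r(\omega)=x\,W_r(\omega1)+\sum_{k=0}^{p-1}T_{k+1}
\Big(W_r(\omega_1\cdots\omega_{p-k})+W_r(\omega_{k+1}\cdots\omega_p)\Big).
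\end{equation}
\end{lemma}

\begin{proof}
Delete the root edge of $\tau$ and let $\tau'$ be the infinite piece. Keep the
labels of its old boundary vertices, and give the label $1$ to the new one if
there is one. Its boundary word $\omega'$ is then one of those on the right of
\eqref{eq:peel}.

These labels are the heights in $\tau$: only the vertices labelled $0$ have
height $0$, and the new vertex is adjacent to $v_1$, which is labelled $0$.
Moreover, a path from a vertex of $\tau'$ to the boundary of $\tau$ stays in
$\tau'$ until it meets the boundary of $\tau'$. So $(\tau,\omega)$ and
$(\tau',\omega')$ define the same heights on $\tau'$.

The face $\Delta$ contains $v_1$, whose height is $0<r$, and every path of inner
faces entering or leaving $\tau'$ crosses $\Delta$. So $\tau$ and $\tau'$ have
the same exterior faces. Consequently $N_r(\tau,\omega)-N_r(\tau',\omega')$
equals $1$ in the first line of the table, and $m$ in the other two. Summing
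over the outcomes gives \eqref{eq:peel}.
\end{proof}

\subsection{The kernel}

For $y\in[0,1/12)$ and $z\in(0,1/12)$, set
\[
K=1-\frac xz-T(y)-T(z),\qquad
D=\sum_{i,j\geq0}T_{i+j+2}\,y^iz^j>0,
\]
so that $(y-z)D=T(y)-T(z)$.

\begin{lemma}
\label{lem:kernel}
At $z=U(y)$ we have
\[
K=0,\qquad T'(y)\,zD=U'(y),\qquad T'(y)\Big(\frac xz-yD\Big)=1.
\]
\end{lemma}

\begin{proof}
For arbitrary $y$ and $z$, the identities \eqref{eq:tutte} give
\[
\big(T(y)-T(z)\big)K=\big(y+U(y)-z-U(z)\big)-\frac{yU(y)-zU(z)}{z}
=(y-z)\Big(1-\frac{U(y)}{z}\Big).
\]
Hence $DK=1-U(y)/z$, also for $y=z$ by continuity. This proves the first claim.
For the second, differentiate this relation in $y$ and then set $z=U(y)$. The
third follows from the second and from $xT'(y)=U(y)+yU'(y)$.
\end{proof}

\begin{proposition}
\label{prop:rec}
For $r\geq1$ and $y\in[0,1/12)$, we have
$A_r(y)=U'(y)\,A_{r-1}\big(U(y)\big)$.
\end{proposition}

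\begin{proof}
Multiply \eqref{eq:peel} by $y^{a-1}z^b$ and sum over $a\geq1$ and $b\geq0$. The
left side gives a number $S$, which is finite because $W_r(\omega)\leq C(p)$. On
the right, all terms are nonnegative and contribute as follows.
\begin{itemize}
\item Appending a $1$ gives $\frac xz\big(S-A_r(y)\big)$.
\item Erasing a suffix $1^k$ gives $T(z)S$. Erasing a suffix $0^{i+1}1^j$ leaves
a nonempty word of $0$'s and gives $yD\,A_r(y)$.
\item Erasing a prefix $0^k$ with $k<a$ gives $T(y)S$. Erasing a prefix
$0^{i+1}1^j$ that contains all the $0$'s leaves a nonempty word of $1$'s and
gives $zD\,A_{r-1}(z)$, because $W_r(1^q)=W_{r-1}(0^q)$.
\end{itemize}
Altogether,
\[
KS=zD\,A_{r-1}(z)-\Big(\frac xz-yD\Big)A_r(y).
\]
Take $z=U(y)$, multiply by $T'(y)$ and apply Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Explicit computations and proof of Theorem \ref{th:main}}

It remains to find a coordinate in which $U$ is a translation. For $w\geq\beta$,
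let
\[
Y(w)=\frac{t}{12}\left(1-\frac{\sinh^2\beta}{\sinh^2w}\right).
\]

\begin{lemma}
\label{lem:shift}
For every $w\geq\beta$, we have $U(Y(w))=Y(w+\beta)$.
\end{lemma}

\begin{proof}
Since $U$ maps $[0,1/12]$ into $(0,1/12)$, it has a fixed point $h\in(0,1/12)$.
There $K=0$ reads $1-2T(h)=x/h$, while \eqref{eq:tutte} gives
$(1-2T(h))^2=1-8h$. So $x^2=h^2(1-8h)$, which means that $h=t/12$. In
particular the fixed point is unique, and $xh^{-3/2}=2\cosh\beta$.

Let $y=Y(w)\in[0,h)$ and $z=U(y)$. As $U$ is strictly increasing, with $U(0)>0$
and no fixed point below $h$, we have $y<z<h$. Put $\delta=T(h)-T(y)>0$.
Subtracting \eqref{eq:tutte} at $y$ from \eqref{eq:tutte} at $h$ gives
\[
x\delta=h^2-yz,\qquad \delta\Big(\frac xh+\delta\Big)=2h-y-z,
\]
and therefore $\delta^2=(h-y)(h-z)/h$. Write $y=h(1-\xi^{-2})$ and
$z=h(1-\eta^{-2})$, with $\xi=\sinh w/\sinh\beta$ and $\eta>\xi$. Then
$\delta=\sqrt h/(\xi\eta)$, and $x\delta=h^2-yz$ becomes
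\[
\xi^2+\eta^2-2\xi\eta\cosh\beta=1.
\]
The two roots in $\eta$ are $\sinh(w\pm\beta)/\sinh\beta$, and $\eta>\xi$
selects the plus sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $J_r(w)=A_r(Y(w))\,Y'(w)$. Proposition \ref{prop:rec}, Lemma \ref{lem:shift}
and the chain rule give $J_r(w)=J_{r-1}(w+\beta)$, so that
$J_r(\beta)=J_0((r+1)\beta)$. Since $t\sinh^2\beta=3(1-t)$,
\[
1-12Y(w)=(1-t)\,\frac{\cosh^2w+2}{\sinh^2w},\qquad
Y'(w)=\frac{1-t}{2}\,\frac{\cosh w}{\sinh^3w}.
\]
By \eqref{eq:ends}, $J_0$ is therefore a constant multiple of $f$. As
$Y(\beta)=0$, we obtain
\[
\E\left[s^{|B_r^\bullet(\UIPT)|}\right]
=s\,\frac{A_r(0)}{A_0(0)}
=s\,\frac{J_r(\beta)}{J_0(\beta)}
=s\,\frac{f((r+1)\beta)}{f(\beta)}.
\]
Finally $\cosh^2\beta+2=3/t$, so $f(\beta)=t^{3/2}\cosh\beta=t\sqrt{3-2t}=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:joint}]
Let $P_r(\tau,\omega)$ count the edges with an exterior face on exactly one
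side. For $p=1$ and $\omega=0$ this is the perimeter of the hull. Replace
$s^{N_r}$ by $s^{N_r}u^{P_r}$ in the definition of $W_r$. Lemma \ref{lem:peel}
and Proposition \ref{prop:rec} still hold, because $\tau$ and $\tau'$ have the
same exterior faces. Since $P_0=p$, we now have
$A_0(y)=C(1)\,u\,(1-12uy)^{-3/2}$. With $w=(r+1)\beta$, the required expectation
is
\[
s\,\frac{A_r(0)}{C(1)}=\frac{s\,J_0(w)}{C(1)\,Y'(\beta)}
=u\,\big(1-12uY(w)\big)^{-3/2}\,\frac{s\,Y'(w)}{Y'(\beta)}.
\]
It remains to substitute $1-12uY(w)=1-ut+3u(1-t)/\sinh^2w$ and
$sY'(w)/Y'(\beta)=(3(1-t))^{3/2}\cosh w/\sinh^3w$.
\end{proof}

\end{document}
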